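# A short proof of stronger bounds on the number of tropically planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coles, Dutta, Jiang, Morrison and Scharf bounded the number of tropically planar graphs of genus $g$ between roughly $2.47^g$ and $12.70^g$, and showed that almost no connected trivalent planar graph is tropically planar. We give a short elementary proof of these results, with no division of polygons into cases and no computer checks. The proof improves the two bases to $4$ and $8$.

## 1. Introduction

Let $\Delta$ be a convex lattice polygon with $g\ge2$ interior lattice points. A lattice triangulation of $\Delta$ is *unimodular* if all its triangles have area $1/2$. It is *regular* if it is the projection of the lower convex hull of a lifting of $\Delta\cap\mathbb Z^2$ to $\mathbb R^3$.

The *dual graph* of a unimodular triangulation has a vertex for each triangle, an edge for each interior edge, and a ray for each boundary edge. Delete the rays, repeatedly delete leaves, and smooth the vertices of degree two. The result is the *skeleton*, a connected trivalent planar multigraph of genus (first Betti number) $g$.

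Smooth tropical plane curves are dual to regular unimodular triangulations, and their skeletons are called *tropically planar* [2, 3]. Let $\mathscr T(g)$ count the tropically planar graphs of genus $g$, and let $\mathscr P(g)$ count all connected trivalent planar multigraphs of genus $g$, both up to isomorphism.

### Previous results

Coles, Dutta, Jiang, Morrison and Scharf [3, Theorem 4.14 and Corollary 5.5] proved
$$
\mathscr T(g)=O\big(2^{11g/3+O(\sqrt g)}\big),\qquad \mathscr T(g)=\Omega(\gamma^g),\quad \gamma\approx2.47 .
$$
They also proved that $\mathscr T(g)/\mathscr P(g)\to0$, and the same for simple graphs [3, Theorem 4.2]. They left the comparison for 2-edge-connected graphs open. Later work, such as [4, 6], found further obstructions to tropical planarity. I know of no later improvement or simplification of the counting results.

### What is new

**Theorem.** As $g\to\infty$,
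$$
4^{\,g-O(\sqrt g\log g)}\ \le\ \mathscr T(g)\ \le\ 8^{\,g+O(\sqrt g\log g)} .
$$
The lower bound holds even if only simple 3-connected graphs are counted.

**Corollary.** The proportion of tropically planar graphs among connected trivalent planar multigraphs of genus $g$ is at most $(27/32)^{g-o(g)}$. The same holds among the simple ones, the 2-edge-connected ones, and the 3-connected ones.

Since $4>\gamma$ and $8<2^{11/3}$, these statements imply all the results of [3] quoted above.

The upper bound in [3] treats lattice widths $2$, $3$ and at least $4$ by three different arguments. They use the classification of hyperelliptic skeletons, a surgery on bridges, structure theorems and inequalities for lattice polygons, the Bárány–Vershik count of polygons, and Anclin's bound on triangulations. The cases arise because Anclin's bound costs a factor $2$ for each boundary lattice point, and thin polygons have many such points.

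We replace the cases by one observation: **the skeleton does not depend on how the top strip of the polygon is triangulated.** If the longer horizontal side is on top, this saving cancels the cost of both horizontal sides. A crude count of polygons then finishes the proof. We include a short proof of Anclin's lemma, so the upper bound uses nothing beyond Pick's formula.

The lower bound in [3] uses 90 tiles whose regularity is checked by computer. We instead stack triangulated strips of height one. Kaibel and Ziegler [5] used such stacks to count triangulations and showed how to lift one strip at a time. We observe that few of these stacks can have the same skeleton.

## 2. The upper bound

In this section all triangulations are unimodular, but they need not be regular.

Let $\Delta$ have $r$ boundary lattice points. By Pick's formula its area is $A=g+r/2-1$. Every triangulation therefore has $2g+r-2$ triangles and $3g+r-3$ interior edges.

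Let $M$ be the set of points of $\frac12\mathbb Z^2\setminus\mathbb Z^2$ in the interior of $\Delta$. The only points of $\frac12\mathbb Z^2$ in a unimodular triangle are its vertices and the midpoints of its sides. So in every triangulation, taking midpoints is a bijection from the interior edges to $M$. In particular,
$$
|M|=3g+r-3 .
$$
We call the edge with midpoint $m$ the edge *at* $m$. Order $M$ from bottom to top, breaking ties from left to right.

**Lemma 1** (Anclin [1]). *Once the edges at all points preceding $m\in M$ are given, there are at most two possibilities for the edge at $m$.*

*Proof.* Let triangulations $T,T'$ have the given edges before $m$, and different edges $e=ab$ and $e'$ at $m$. Take affine lattice coordinates $(u,v)$ with $a=(0,0)$ and $b=(1,0)$.

The edge $e'$ crosses the line $v=1/2$. This line is covered by the triangles $abz$ with $z=(i,1)$, $i\in\mathbb Z$. Choose $z$ so that $abz$ contains the crossing point. We claim that $e'$ ends at $z$.

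If not, $e'$ leaves $abz$ at a non-lattice point $p$ with $v(p)\ge1/2$, say on the side $az$. The midpoint $s$ of $az$ then lies on the side $ap$ of the triangle $amp$. Since $p$ is interior to $\Delta$, we have $s\in M$.

Every lattice segment with midpoint $s$ meets $e\cup e'$ at a non-lattice point. Indeed, if $s=p$ or the segment runs along $az$, then it contains $p$. Otherwise it enters the triangle $amp$, whose only lattice point is $a$, and must leave through $am\subset e$ or $mp\subset e'$.

Reflection in the point $m$ preserves $\mathbb Z^2$, $e$ and $e'$, so the same argument applies to $2m-s$. But one of $s$ and $2m-s$ precedes $m$. The edge at that point belongs to both $T$ and $T'$, so it can meet $e\cup e'$ only at lattice points. This contradiction proves the claim.

Thus $e$ has edge vector $(1,0)$ and $e'$ has edge vector $2(z-m)=(2i-1,2)$. Hence the vectors of any two different candidates at $m$ have determinant $\pm2$. A third candidate would have vector $(2j-1,2)$, whose determinant with $(2i-1,2)$ is divisible by $4$. So there is no third candidate. ∎

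Translate $\Delta$ so that its lowest and highest points have $y=0$ and $y=w$. Since $\Delta$ has interior lattice points, $w\ge2$.

**Lemma 2.** *The edges at the points of $M$ with $y\le w-1$ determine the skeleton.*

*Proof.* Every edge with an endpoint in $y\le w-2$ has its midpoint in $y\le w-1$. So the given edges, together with the boundary of $\Delta$, determine all triangles that have a vertex in $y\le w-2$.

The remaining triangles lie in the strip $w-1\le y\le w$. Their maximal runs, glued along edges, form trapezoids, possibly with one base of length zero. These trapezoids are determined, because their interiors are the components of the interior of the remaining region.

Within one trapezoid, each triangle has exactly one horizontal side. The dual graph there is a path from the left side to the right side, with a leg through each unit segment of the two bases. The upper legs are rays, since the upper base lies on $\partial\Delta$. Delete them and smooth their endpoints. What remains is a path with one leg through each lower segment, in left-to-right order. This does not depend on how the trapezoid was triangulated. ∎

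### Counting the skeletons of one polygon

Reflect $\Delta$, if necessary, so that its top face is at least as long as its bottom face. Here a vertex has length $0$. Let $\lambda$ be the average of these two lengths. The two faces contain $2\lambda+2$ lattice points, and each intermediate row contains at most two boundary points. Hence
$$
r\le2\lambda+2w. \tag{1}
$$
By convexity,
$$
\text{every horizontal chord of }\Delta\text{ with }y\ge w/2\text{ has length at least }\lambda. \tag{2}
$$

By (2), at least $2\lambda-1$ points of $M$ lie on the line $y=w-\frac12$. By (1), the number of points of $M$ with $y\le w-1$ is therefore at most
$$
(3g+r-3)-(2\lambda-1)\le3g+2w-2 .
$$
These points come first in our order. Lemmas 1 and 2 now show that
$$
\Delta\text{ gives at most }2^{3g+2w-2}\text{ skeletons.} \tag{3}
$$

### Counting the polygons

We fit $\Delta$ into a small box by the usual lattice reduction argument. Choose the lattice coordinates above so that $w$ is as small as possible. Applying (2) to the row $y=w-1$ gives $g\ge\lambda-1$. With (1), this yields
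$$
A=g+r/2-1\le 2g+w .
$$

Take points $p,q\in\Delta$ with $y=0$ and $y=w$. After an integral horizontal shear, their $x$-coordinates differ by at most $w/2$. Let $L$ be the horizontal extent of $\Delta$. By the minimality of $w$, we have $L\ge w$.

Each point of $\Delta$ spans with $p,q$ a triangle of area at most $A$, so it lies within horizontal distance $2A/w$ of the segment $pq$. Thus $L\le w/2+4A/w\le L/2+4A/w$, and
$$
w^2\le wL\le8A\le16g+8w .
$$
It follows that $w\le4\sqrt g+8$ and, since $w\ge 2$, that $L\le8g+8$.

So, after a translation, $\Delta$ lies in a fixed box with at most $4\sqrt g+9$ rows of $8g+9$ lattice points each. It is determined by its lattice points, which form a possibly empty interval in each row. There are at most $(8g+9)^2$ choices per row, and hence at most $(8g+9)^{8\sqrt g+18}$ polygons. Multiplying by (3) gives, for every $g\ge2$,
$$
\mathscr T(g)\le 8^g\,(16g+18)^{8\sqrt g+18}.
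$$
This proves the upper bound. ∎

## 3. The lower bound

We use two textbook facts. First, the dual of a simplicial triangulation of the sphere with $g+1\ge4$ vertices is a simple 3-connected trivalent planar graph of genus $g$. Second, a 3-connected planar graph has only one embedding in the sphere up to homeomorphism (Whitney [8]). So the dual graph determines the triangulation.

A *root* of such a triangulation is a face with an ordering of its three vertices. There are $6(2g-2)<12g$ roots. Therefore:

> $(*)$ Any $N$ pairwise non-isomorphic rooted simplicial triangulations of the sphere with $g+1$ vertices have at least $N/(12g)$ non-isomorphic dual graphs.

**Construction.** For $g\ge8$, put
$$
k=\lfloor\sqrt{g/2}\rfloor,\qquad n=\lceil g/k\rceil,\qquad d=kn-g ,
$$
so that $0\le d<k\le n/2$. Let $\Delta$ be the convex hull of
$$
(0,0),\quad(n+1,0),\quad(n+1,k-1),\quad(n+1-2d,k+1),\quad(0,k+1).
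$$
Its interior lattice points are those of $\{1,\dots,n\}\times\{1,\dots,k\}$, except the last $d$ points of row $k$. There are exactly $g$ of them. Their convex hull $Q$ consists of $k-1$ trapezoids of height one, and the lowest $k-2$ are rectangles.

Triangulate each trapezoid unimodularly, and call the resulting triangulation $S$. Reading a trapezoid from left to right identifies its triangulations with the shuffles of its lower and upper unit segments. The number of choices for $S$ is thus at least
$$
\binom{2n-2}{n-1}^{k-2}\ge\left(\frac{4^{n-1}}{2n}\right)^{k-2}=4^{\,g-O(\sqrt g\log g)} . \tag{4}
$$

**Each $S$ extends to a regular unimodular triangulation of $\Delta$.** Working upward one row at a time, assign real slopes to the horizontal unit segments of $Q$ so that the slopes increase strictly along each shuffle. Lift each row by a convex function with these slopes.

Consider a triangle of $S$ between rows $j$ and $j+1$ whose horizontal side was assigned slope $\sigma$. In the row of its apex, the slopes are less than $\sigma$ to the left of the apex and greater than $\sigma$ to the right. So the plane of the lifted triangle lies strictly below all other lifted points of these two rows.

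Now add $Cy^2$ to the lifting. Up to an affine function this is $C(y-j)(y-j-1)$, which vanishes on these two rows and is positive on all others. For large $C$, every triangle of $S$ is therefore a face of the lower hull.

Finally, lift each lattice point $p\in\partial\Delta$ to $C'+|p|^2$, with $C'$ so large that these faces survive. Each such point is a vertex of the lower hull, because $|p|^2$ is strictly convex along each side of $\Delta$. A small generic perturbation gives a regular triangulation that contains $S$ and uses every lattice point. By Pick's formula it is unimodular.

**Its skeleton.** The edges joining $Q$ to $\partial\Delta$ are dual to a cycle around $Q$. The duals of the boundary edges of $S$ meet this cycle in their cyclic order. Outside the cycle there are only trees and rays, which are deleted. So the skeleton is the dual of the sphere triangulation $\widehat S$ obtained by joining a new vertex $\infty$ to every boundary vertex of $S$.

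**Recovering $S$.** Root $\widehat S$ at $(\infty,(1,1),(2,1))$. We recover the coordinates of all vertices from this abstract rooted triangulation.

Walking around $\infty$, starting from the root, identifies all boundary vertices of $S$. These include row $1$ and the left end of every row. Row $j$ is the set of vertices at distance $j-1$ from row $1$ in $\widehat S-\infty$. It induces a path whose left end is known, and this identifies each of its vertices.

Different choices of $S$ thus give non-isomorphic rooted triangulations. The lower bound follows from (4) and $(*)$. ∎

## 4. Almost no trivalent planar graph is tropically planar

*Proof of the Corollary.* By Tutte's formula [7], the number of rooted simplicial triangulations of the sphere with $g+1$ vertices is
$$
\frac{2\,(4g-7)!}{(g-1)!\,(3g-4)!}=\left(\frac{256}{27}\right)^{g-o(g)} .
$$
By $(*)$, there are at least $(256/27)^{g-o(g)}$ simple 3-connected trivalent planar graphs of genus $g$. They belong to all four classes in the Corollary. Dividing the upper bound $8^{g+o(g)}$ by this number gives the result. ∎

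**Remark.** The limit $\mathscr T(g)/\mathscr P(g)\to0$ does not even need Tutte's formula. Put $h=\lceil g/2\rceil$, and take one of the $4^{h-o(h)}$ simple 3-connected graphs of genus $h$ from Section 3. Insert $g-h$ beads along its $3h-3$ edges, where a bead is either a double edge or a vertex joined by a bridge to a loop. Each bead raises the genus by one, and there are $2^{g-h}\binom{g+2h-4}{g-h}$ ways to insert them.

The beads are recognizable in the resulting graph. Removing them recovers the original graph, which has at most $12h$ automorphisms by Whitney's theorem. Hence
$$
\mathscr P(g)\ge\left(4\cdot2\cdot\frac{256}{27}\right)^{g/2-o(g)}\ge 8.7^{\,g-o(g)},
$$
which is exponentially larger than our upper bound on $\mathscr T(g)$.
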